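\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\pf}{\noindent{\sl Proof}\ }
\newcommand{\fin}{$\diamondsuit$\par\medskip}
\begin{document}
\title{On the $p$-rank of a Fermat Quotient over Small Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a prime $\ell,$ let $S(\ell)$ be the set of primes $p$ for which the jacobian of $X^2-X+T^p=0$ has odd $p$-rank over the maximal prime-to-$p$ extension of $\mathbb F_\ell.$ Angl\`es and Nuccio asked whether $S(\ell)$ is infinite. We show that for almost all $\ell$ it has more than $\exp(\ell^{2/3-\varepsilon})$ elements, and has density $1/3$ in a long initial range. We also determine the rank for almost all pairs $(\ell,p)$ in terms of Vandiver's Conjecture.
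\end{abstract}

Let $p\geq5$ and $\ell\neq p$ be primes, and let $A$ be the $p$-part of the class group of $\mathbb Q(\zeta_p).$ Building on work of Iwasawa (\cite{IWA}) and Greenberg (\cite{GRE}), Angl\`es and Nuccio (\cite{AN}) showed that cases of Vandiver's Conjecture can be read off from the curve $X^2-X+T^p=0$ over $\mathbb F_\ell$: if the $p$-rank of its jacobian is an odd number $n,$ then $A(\omega^{1-n})=\{0\}.$ Their paper ends with the question whether the set $S(\ell)$ of such $p$ is infinite. It records one obstruction, namely that the order of $\ell$ modulo $p$ must be odd. By a theorem of Hasse (see \cite{LAG}), $S(\ell)$ therefore has upper density at most $1/3.$ We know of no lower bound for $S(\ell)$ in the literature.

We prove that this obstruction is, statistically, the only one (Theorem \ref{density}). If $x$ exceeds a large power of $y,$ then:
$$|S(\ell)\cap[1,x]|>(\tfrac14-\delta)\,\pi(x)$$
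for all but $O(y^{1/3+\varepsilon}\log x)$ primes $\ell\leq y,$ and:
$$\big|\,|S(\ell)\cap[1,x]|-\tfrac13\pi(x)\,\big|<\delta\,\pi(x)$$
for all but $O(y^{4/5+\varepsilon}\log x)$ primes $\ell\leq y.$ The dependence on $x$ is only logarithmic, so $p$ may be far larger than any power of $\ell.$ In particular, for almost all $\ell$ (Corollary \ref{size}):
$$|S(\ell)|\geq\exp(\ell^{2/3-\varepsilon}).$$
We also show that a typical small $\ell$ detects the first case of Vandiver's Conjecture that it is able to detect. If the order $f$ of $\ell$ modulo $p$ is odd, the rank is almost always the least odd multiple $n$ of $f$ with $A(\omega^{1-n})=\{0\}$ (Theorem \ref{rank}).

These results fall short of a full answer: we do not prove that $S(\ell)$ is infinite for any single $\ell.$ In the last paragraph we show that this would follow, for every $\ell,$ from Conjecture H of Hardy and Littlewood.

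The condition $p\notin S(\ell)$ resembles Wieferich's congruence. Our count of products of small primes adapts the argument of Lenstra (\cite{LEN}) and Granville (\cite{GRA}) for Wieferich bases. The use of high moments in the large sieve goes back to Linnik (\cite{LIN}) and to the work of Stephens on Artin's Conjecture on average (\cite{STE}). The generalized Riemann Hypothesis, of which a proof has recently been announced (see \cite{LIU}), is not used. The Chebotarev theorem that it provides would give the exponent $1/2$ in both estimates above, which is better than $4/5$ but weaker than $1/3.$

\section{Notations}

Set $L=\mathbb Q(\zeta_p),$ ${\cal O}=\mathbb Z[\zeta_p],$ $\lambda=\zeta_p-1$ and $U=1+\lambda^2\mathbb Z_p[\zeta_p].$ Let $\Delta={\rm Gal}(L/\mathbb Q),$ let $\sigma_a\in\Delta$ send $\zeta_p$ to $\zeta_p^a,$ and let $\omega$ be the Teichm\"uller character. We write $\cal I$ for the group of fractional ideals of $L$ prime to $p,$ and $M(\psi)$ for the $\psi$-component of a $\mathbb Z_p[\Delta]$-module $M.$

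For a prime $\ell\neq p,$ the letter $P$ denotes a prime of $\cal O$ above $\ell,$ and $f$ the order of $\ell$ modulo $p.$ Let $\widetilde{\mathbb F}_\ell$ be the union of the extensions of $\mathbb F_\ell$ of degree prime to $p.$ Let ${\rm Jac}$ be the jacobian of the smooth projective model of $X^2-X+T^p=0$ over $\mathbb F_\ell.$ We set:
$$G(\ell,p)={\rm Jac}(\widetilde{\mathbb F}_\ell)\otimes\mathbb Z_p,\qquad d(\ell,p)=\dim_{\mathbb F_p}G(\ell,p)/pG(\ell,p),$$
$$S(\ell)=\{p\geq5:\ p\neq\ell,\ d(\ell,p)\ {\rm odd}\}.$$
We call $\ell$ {\sl exceptional for} $p$ if $f$ is odd and $p\notin S(\ell).$ The number of primes up to $x$ is $\pi(x).$

We will use the following remark twice. For integers $b\geq0,$ $u\geq1$ and a real number $h\geq1$:
\begin{equation}\label{binom}
\binom bu\leq h\ \Longrightarrow\ b\leq u\,h^{1/u}.
\end{equation}
This is clear for $b<u,$ and otherwise $\binom bu\geq(b/u)^u.$

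\section{Jacobi Sums modulo $p$}

Let $\chi_P:({\cal O}/P)^*\to\mu_p$ be given by $\chi_P(a)\equiv a^{(1-NP)/p}\pmod P,$ and set:
$$j(P)=-\sum_{a\neq0,1}\chi_P(a)\chi_P(1-a).$$
Extend $j$ multiplicatively to $\cal I.$ We need the following classical facts (see \cite{AN}, paragraph 2):

\noindent - $j$ commutes with $\Delta$ and takes its values in $L^*\cap U;$

\noindent - $j({\mathfrak a})\,\sigma_{-1}(j({\mathfrak a}))=N{\mathfrak a};$

\noindent - for $\alpha\in L^*\cap U$ we have $j(\alpha{\cal O})=\alpha^\beta,$ where:
$$\beta=(2-\sigma_2)\,\frac1p\sum_{a=1}^{p-1}a\sigma_a^{-1}=\sum_{p/2<a<p}\sigma_a^{-1}.$$
For an odd character $\psi$ this gives $\psi(\beta)=(2-\psi(2))B_{1,\psi^{-1}},$ which is not zero.

Set $V=U/(1+p\mathbb Z_p[\zeta_p]).$ This is an $\mathbb F_p[\Delta]$-module. Its filtration by the powers of $\lambda$ has one-dimensional quotients with characters $\omega^2,\dots,\omega^{p-2}.$ Hence:
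$$V=\bigoplus_{n=2}^{p-2}V(\omega^n),$$
and the image of $1+\lambda^k\mathbb Z_p[\zeta_p]$ is the sum of the components with $n\geq k.$ Let
$$j_n:{\cal I}\longrightarrow V(\omega^n)\simeq\mathbb F_p$$
be the $n$-th component of $j,$ written additively. Then $j_n(\sigma_a{\mathfrak a})=a^nj_n({\mathfrak a}).$ In particular $j_n$ vanishes on rational ideals, and the vanishing of $j_n(P)$ depends only on $\ell.$

\begin{lemma}\label{jac}
We have $G(\ell,p)\simeq\mathbb Z_p[\zeta_p]/(j(P)-1).$ Furthermore:

\noindent 1) if $j_n(P)\neq0,$ then $n$ is an odd multiple of $f;$

\noindent 2) $p\in S(\ell)$ if and only if $j_n(P)\neq0$ for some $n,$ and in that case $G(\ell,p)\simeq(\mathbb Z/p\mathbb Z)^n$ for the least such $n.$
\end{lemma}
\pf The argument is that of \cite{AN}, Theorem 5.2. Set $q=\ell^f.$ The curve $T^p=X(1-X)$ has genus $(p-1)/2,$ and over $\mathbb F_q$ it has an automorphism of order $p$ with rational quotient. This makes its $p$-adic Tate module a free $\mathbb Z_p[\zeta_p]$-module of rank one. The Frobenius of $\mathbb F_q$ acts on it by a scalar. Its characteristic polynomial is $\prod_{\sigma\in\Delta}(Z-\sigma j(P))$ (\cite{AN}, Lemma 5.1), so this scalar is a conjugate of $j(P).$ For $k$ prime to $p,$ the quotient $(j(P)^k-1)/(j(P)-1)$ is a unit. Since the ideals of $\mathbb Z_p[\zeta_p]$ are stable under $\Delta,$ we obtain the isomorphism.

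We have $j(P)\sigma_{-1}(j(P))=q\equiv1\pmod p$ and $\sigma_\ell P=P.$ Therefore:
$$(1+(-1)^n)j_n(P)=(\ell^n-1)j_n(P)=0,$$
which proves 1). If all the $j_n(P)$ vanish, then $p$ divides $j(P)-1$ and $d(\ell,p)=p-1$ is even. Otherwise the $\lambda$-adic valuation of $j(P)-1$ is the least $n$ with $j_n(P)\neq0.$ It is odd and less than $p-1,$ which proves 2). \fin

\begin{lemma}\label{iwa}
Let $n$ be odd, $3\leq n\leq p-2.$

\noindent 1) If $\omega^n(\beta)$ is a $p$-adic unit, the map $j_n$ is not zero.

\noindent 2) If $2^n\not\equiv2\pmod p,$ the map $j_n$ is nonzero if and only if $A(\omega^{1-n})=\{0\}.$
\end{lemma}
\pf 1) The group $L^*\cap U$ maps onto $V,$ and $j_n(\alpha{\cal O})$ is $\omega^n(\beta)$ times the $n$-th component of $\alpha.$

\noindent 2) This is Iwasawa's criterion. Let $\psi=\omega^n,$ and let $\overline J$ be the closure in $U$ of the group generated by all the Jacobi sums. By \cite{AN}, Theorem 4.5 and Lemma 4.1, we have $\overline J(\psi)=U(\psi)$ if and only if $A(\omega\psi^{-1})=\{0\}.$ Since $2-\psi(2)$ is a unit, $\beta$ generates the $\psi$-component of the Stickelberger ideal over $\mathbb Z_p.$ That ideal is isomorphic to the module of Jacobi sum maps, with $\beta$ corresponding to $j$ (\cite{AN}, paragraph 2). Hence the values of $j$ already generate $\overline J(\psi).$ It remains to note that $V(\psi)=U(\psi)/U(\psi)^p.$ \fin

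\section{Exceptional Primes and the Class Group of $\mathbb Q(\sqrt{-p})$}

In this paragraph $p\equiv3\pmod4.$ We set $n=(p-1)/2$ and $K=\mathbb Q(\sqrt{-p}),$ and $h$ denotes the class number of $K.$ A prime $\ell$ has odd order modulo $p$ exactly when it splits in $K.$

\begin{lemma}\label{quad}
Let $\alpha=(a+b\sqrt{-p})/2$ be an integer of $K$ prime to $p.$ Then $j_n(\alpha{\cal O})=0$ if and only if $p$ divides $b.$
\end{lemma}
\pf The integer $a$ is prime to $p,$ and $j_n$ vanishes on rational ideals. So we may replace $\alpha$ by $1+(b/a)\sqrt{-p}.$ As $\sqrt{-p}$ has $\lambda$-adic valuation $n\geq3,$ this number lies in $U,$ and its component in $V(\omega^n)$ is zero if and only if $p\mid b.$ Finally, $\omega^n$ is the Legendre symbol, so $\omega^n(\beta)$ is a nonzero rational integer of absolute value less than $p.$ It is therefore a unit at $p.$ \fin

\begin{theorem}\label{third}
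Let $y\geq2.$

\noindent 1) If $u\geq1$ is an integer with $4y^{2u}\leq p^3,$ then at most $u\,h^{1/u}$ primes $\ell\leq y$ are exceptional for $p.$

\noindent 2) For each $\varepsilon>0$ there is a constant $C$ such that, if $p\geq y^C,$ at most $3y^{1/3+\varepsilon}\log p$ primes $\ell\leq y$ are exceptional for $p.$
\end{theorem}
\pf 1) Above each exceptional $\ell\leq y$ choose one prime $\mathfrak l$ of $K,$ and let $B$ be the set of the chosen primes. By Lemma \ref{jac}, we have $j_n({\mathfrak l}{\cal O})=j_n(\overline{\mathfrak l}{\cal O})=0$ for ${\mathfrak l}\in B.$

Let $\mathfrak a$ and $\mathfrak b$ each be a product of $u$ distinct elements of $B,$ and suppose that they lie in the same ideal class. Then ${\mathfrak a}\overline{\mathfrak b}$ has a generator $\alpha=(a+b\sqrt{-p})/2.$ By Lemma \ref{quad}, $p$ divides $b.$ On the other hand $a\neq0,$ so that:
$$pb^2<a^2+pb^2=4\,N{\mathfrak a}\,N{\mathfrak b}\leq p^3.$$
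Thus $b=0,$ and ${\mathfrak a}\overline{\mathfrak b}=\overline{\mathfrak a}{\mathfrak b}.$ No element of $B$ divides $\overline{\mathfrak a}$ or $\overline{\mathfrak b},$ whence ${\mathfrak a}={\mathfrak b}.$ We have shown that $\binom{|B|}u\leq h,$ and we apply (\ref{binom}).

\noindent 2) Let $u$ be the integer part of $\log(p^3/4)/(2\log y),$ so that $u\leq3\log p.$ Recall that $h\leq\sqrt p\log p.$ As $C\to\infty$ we have, uniformly for $p\geq y^C$:
$$u=(\tfrac32+o(1))\frac{\log p}{\log y},\qquad\log h\leq(\tfrac12+o(1))\log p.$$
Hence $h^{1/u}\leq y^{1/3+o(1)}.$ \fin

\section{Jacobi Sums in Subfields of Bounded Degree}

We now fix an even integer $m,$ and consider the primes $p$ such that:
$$p-1=mg,\qquad g\ {\rm odd},\quad g\geq3.$$
Let $K$ be the subfield of $L$ of degree $m.$ It is imaginary, and its discriminant has absolute value $p^{m-1}.$ A prime $\ell$ splits completely in $K$ if and only if $f$ divides $g.$ The odd characters of ${\rm Gal}(K/\mathbb Q)$ are the $\omega^n$ with $n$ in:
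$$R=\{g,3g,\dots,(m-1)g\}.$$

\begin{lemma}\label{half}
If $p$ is large enough in terms of $m,$ the map $j_n$ is nonzero for at least $m/4$ elements $n$ of $R.$
\end{lemma}
\pf The product $\prod_{n\in R}\omega^n(\beta)$ is a nonzero rational integer. It is a product of $m/2$ nontrivial character sums over an interval. By the P\'olya--Vinogradov inequality, its absolute value is at most $(\sqrt p\log p)^{m/2}.$ For large $p,$ the number of factors divisible by $p$ is thus less than $m/4+1/2.$ As $m$ is even, this number is at most $m/4.$ We apply Lemma \ref{iwa} to the other factors. \fin

The argument of the previous paragraph needs a congruence in every odd component, and Lemma \ref{half} only provides half of them. We use Hecke $L$-functions instead.

\begin{theorem}\label{general}
For each $\varepsilon>0$ there is a constant $C=C(m,\varepsilon)$ with the following property. Let $y\geq2$ and $p\geq y^C.$ Let $N\subset R$ be a set of $r\geq1$ indices $n$ for which the map $j_n$ is nonzero. Then the number of primes $\ell\leq y$ such that $f\mid g$ and $j_n(P)=0$ for all $n\in N$ is at most:
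$$C\,y^{\kappa+\varepsilon}\log p,\qquad{\rm where}\quad\kappa=\frac{2m-1}{2m-1+2r}.$$
\end{theorem}
\pf For an ideal $\mathfrak a$ of $K$ prime to $p,$ set:
$$\Phi({\mathfrak a})=(j_n({\mathfrak a}{\cal O}))_{n\in N}\in\bigoplus_{n\in N}V(\omega^n).$$
For ${\mathfrak A}\in{\cal I}$ and $n\in R$ we have $j_n((N_{L/K}{\mathfrak A}){\cal O})=g\,j_n({\mathfrak A}).$ Thus each coordinate of $\Phi$ is nonzero. The image of $\Phi$ is stable under $\Delta,$ and the characters $\omega^n$ are distinct, so $\Phi$ is onto. Moreover $\Phi$ vanishes on the ideals $(\alpha)$ with $\alpha\equiv1\pmod p,$ because $j(\alpha{\cal O})=\alpha^\beta.$ The characters of the target thus define $p^r$ distinct ray class characters $\eta$ of $K$ modulo $p.$

Let $H(X)$ be the number of integral ideals in ${\rm Ker}\,\Phi$ of norm at most $X.$ Write $L(s,\eta)$ for the $L$-function without its Euler factor at $p.$ Then:
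$$H(X)\leq3\sum_{\Phi({\mathfrak a})=0}e^{-N{\mathfrak a}/X}=\frac3{p^r}\sum_\eta\frac1{2\pi i}\int_{{\rm Re}\,s=2}L(s,\eta)\Gamma(s)X^s\,ds.$$
Fix $0<\delta<1/2.$ Let $\mathfrak f$ be the conductor of $\eta,$ and set $Q=p^{m-1}N{\mathfrak f}\leq p^{2m-1}.$ For $s=\sigma+it$ with $0\leq\sigma\leq1+\delta,$ the convexity bound (\cite{RAD}, Theorems 4 and 5) reads:
$$L(s,\eta)\ll_{m,\delta}\Big|\frac{s+1}{s-1}\Big|\,\big(Q(2+|t|)^m\big)^{(1+\delta-\sigma)/2}.$$
Removing the one Euler factor at $p$ costs at most a factor $2$ in this strip. We move the integrals to ${\rm Re}\,s=\delta.$ Only the trivial character gives a pole, and by the same bound its residue is $\ll p^{m\delta}X.$ We obtain:
$$H(X)\ll_{m,\delta}p^{m\delta-r}X+p^{m-1/2}X^\delta.$$
Take $X=p^{m-1/2+r},$ so that $X\geq p^m$ and $X^\kappa=p^{m-1/2}.$ Then $H(X)\ll X^{\kappa+\delta}.$ For $C$ large enough, this gives $H(X)\leq X^{\kappa+2\delta}.$

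Let $b$ be the number to be bounded, and let $u$ be the integer part of $\log X/\log y.$ Each prime $\ell$ that we count splits completely in $K,$ and so is the norm of a prime ideal in ${\rm Ker}\,\Phi.$ The products of $u$ of these ideals have norm at most $X.$ Hence $\binom bu\leq H(X).$ As $X\leq y^{u+1},$ (\ref{binom}) gives:
$$b\leq u\,y^{(\kappa+2\delta)(1+1/u)}.$$
Since $C-1\leq u\leq3m\log p,$ it suffices to take $\delta$ small and $C$ large. \fin

\begin{corollary}\label{fifth}
Let $s\geq1.$ There is a constant $C=C(s)$ such that, if $y\geq2,$ $p\geq y^C$ and $2^s$ divides $p-1$ exactly, then at most $Cy^{4/5}\log p$ primes $\ell\leq y$ are exceptional for $p.$
\end{corollary}
\pf Take $m=2^s,$ so that $f$ is odd if and only if $f\mid g.$ By Lemma \ref{half} we may take $r\geq m/4,$ and then $\kappa\leq(4m-2)/(5m-2)<4/5.$ We conclude by Lemma \ref{jac} and Theorem \ref{general}. \fin

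\section{The Density of $S(\ell)$}

We need a form of Hasse's theorem in which $\ell$ varies. Recall the large sieve inequality (\cite{IK}, Theorem 7.13):
$$\sum_\chi\Big|\sum_{a\leq Z}c_a\chi(a)\Big|^2\leq(x^2+Z)\sum_{a\leq Z}|c_a|^2,$$
where $\chi$ runs through the primitive Dirichlet characters of conductor at most $x.$ Let $E$ be a set of primes $\ell\leq y.$ Let $D(\chi)=\sum_{\ell\in E}b_\ell\chi(\ell)$ with $|b_\ell|=1,$ and set $k=\lceil2\log x/\log y\rceil.$ The coefficients $c_a$ of $D(\chi)^k$ satisfy $\sum|c_a|^2\leq k!\,|E|^k,$ and $x^2\leq y^k.$ Therefore:
\begin{equation}\label{moment}
\sum_\chi|D(\chi)|^{2k}\leq2\,(yk|E|)^k.
\end{equation}

\begin{lemma}\label{sieve}
Let $\delta,\varepsilon>0$ and $M\geq1.$ There is a constant $C$ with the following property. Let $y\geq2$ and $x\geq y^C.$ Let $F$ be a set of at most $M\pi(x)$ primitive characters of conductor at most $x,$ and let $E$ be the set of primes $\ell\leq y$ such that $|\sum_{\chi\in F}\chi(\ell)|\geq\delta\pi(x).$ Then:

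\noindent 1) $|E|\leq Cy^{1/2+\varepsilon}\log x;$

\noindent 2) if $F$ consists of Legendre symbols modulo primes $p\equiv3\pmod4,$ then $|E|\leq C\log x.$
\end{lemma}
\pf Choose $b_\ell$ so that $b_\ell\sum_{\chi\in F}\chi(\ell)$ is positive. Then:
$$\delta\pi(x)|E|\leq\sum_{\chi\in F}|D(\chi)|.$$
1) By H\"older's inequality and (\ref{moment}), the right side is at most
$$M\pi(x)^{1-1/(2k)}(2yk|E|)^{1/2}.$$
Thus $|E|\leq2(M/\delta)^2\,k\,y\,\pi(x)^{-1/k}.$ We have $k\ll\log x,$ and $\pi(x)^{1/k}=y^{1/2+o(1)}$ as $C\to\infty.$

\noindent 2) We may remove $2$ from $E.$ By quadratic reciprocity $(\frac\ell p)=(\frac{-p}\ell).$ For $\ell\neq\ell',$ the partial sums of the Jacobi symbol modulo $\ell\ell'$ are at most $y^2$ in absolute value. So, for $x\geq y^3$:
$$\sum_{\chi\in F}|D(\chi)|^2\leq\sum_{a\leq x}\Big|\sum_{\ell\in E}b_\ell\Big(\frac{-a}\ell\Big)\Big|^2\leq x|E|+y^2|E|^2\leq2x|E|.$$
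By the Cauchy--Schwarz inequality, $|E|\leq2x/(\delta^2\pi(x)).$ \fin

\begin{theorem}\label{density}
Let $\delta,\varepsilon>0.$ There is a constant $C$ such that, for all $y\geq2$ and $x\geq y^C$:

\noindent 1) all but at most $Cy^{1/3+\varepsilon}\log x$ primes $\ell\leq y$ satisfy:
$$|S(\ell)\cap[1,x]|>(\tfrac14-\delta)\,\pi(x);$$
2) all but at most $Cy^{4/5+\varepsilon}\log x$ primes $\ell\leq y$ satisfy:
$$\big|\,|S(\ell)\cap[1,x]|-\tfrac13\pi(x)\,\big|<\delta\,\pi(x).$$
\end{theorem}
\pf Choose $s_0\geq1$ with $2^{-s_0}<\delta/4,$ and set $\delta'=\delta/(12s_0).$ For $s\leq s_0,$ let ${\cal P}_s$ be the set of primes $p\in(\sqrt x,x]$ such that $2^s$ divides $p-1$ exactly. For $C$ large these primes exceed $y,$ and the prime number theorem in progressions gives:
$$\big|\,|{\cal P}_s|-2^{-s}\pi(x)\,\big|\leq\delta'\pi(x).$$
Let $N_s(\ell)$ be the number of $p\in{\cal P}_s$ modulo which $\ell$ has odd order. Let $M_s(\ell)$ be the number of $p\in{\cal P}_s$ for which $\ell$ is exceptional. By Lemma \ref{jac}:
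$$|S(\ell)\cap{\cal P}_s|=N_s(\ell)-M_s(\ell).$$

Let $F_s$ be the set of nontrivial characters of order dividing $2^s$ whose modulus is in ${\cal P}_s.$ For $p\in{\cal P}_s,$ the elements of odd order in $\mathbb F_p^*$ are the $2^s$-th powers. Hence:
$$N_s(\ell)=2^{-s}|{\cal P}_s|+2^{-s}\sum_{\chi\in F_s}\chi(\ell).$$
Set $\kappa_1=1/3,$ and $\kappa_s=4/5$ for $s\geq2.$ By Lemma \ref{sieve}, the character sum has absolute value less than $\delta'\pi(x)$ for all but $O(y^{\kappa_s+\varepsilon}\log x)$ primes $\ell\leq y.$ We use the second part of that Lemma for $s=1.$

By Theorem \ref{third} for $s=1,$ and Corollary \ref{fifth} for $s\geq2$:
$$\sum_{\ell\leq y}M_s(\ell)\ll\pi(x)\,y^{\kappa_s+\varepsilon}\log x.$$
Thus $M_s(\ell)<\delta'\pi(x)$ with $O(y^{\kappa_s+\varepsilon}\log x)$ exceptions. Outside these two sets of exceptions:
$$\big|\,|S(\ell)\cap{\cal P}_s|-4^{-s}\pi(x)\,\big|\leq3\delta'\pi(x).$$
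The case $s=1$ proves 1). For 2) we sum over $s\leq s_0.$ We have $\sum_{s\leq s_0}4^{-s}=(1-4^{-s_0})/3,$ and at most $(2^{-s_0}+s_0\delta')\pi(x)$ primes $p\leq x$ lie in none of the ${\cal P}_s.$ The total error is less than $\delta\pi(x).$ \fin

\begin{corollary}\label{size}
Let $0<\varepsilon<2/3$ and $a>0.$

\noindent 1) All but $O(y^{1-\varepsilon/4})$ primes $\ell\leq y$ satisfy $|S(\ell)|\geq\exp(\ell^{2/3-\varepsilon}).$

\noindent 2) All but $O(y^{1/3+\varepsilon})$ primes $\ell\leq y$ satisfy $|S(\ell)|\geq\ell^a.$
\end{corollary}
\pf Apply the first part of Theorem \ref{density} with $\delta=1/8$ and with $\varepsilon/4$ in place of $\varepsilon.$ For 1), take $x=\exp(y^{2/3-\varepsilon/2}).$ For 2), take for $x$ a large fixed power of $y.$ \fin

By Lemmas \ref{jac} and \ref{iwa}, when $2^n\not\equiv2\pmod p$ an odd rank $n$ must be a multiple of $f$ with $A(\omega^{1-n})=\{0\}.$ We show that the first such value is almost always attained.

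\begin{theorem}\label{rank}
Let $x$ and $y$ tend to infinity in such a way that:
$$\frac{\log y}{\log x}\to0,\qquad\frac{\log\log x}{\log y}\to0.$$
Consider the pairs of primes $\ell\leq y,$ $p\leq x$ for which $f$ is odd. All but $o(\pi(x)\pi(y))$ of them satisfy:
$$G(\ell,p)\simeq(\mathbb Z/p\mathbb Z)^n,$$
where $n$ is the least positive odd multiple of $f$ such that $A(\omega^{1-n})=\{0\}.$ In particular, Vandiver's Conjecture implies that $d(\ell,p)=f$ for almost all such pairs.
\end{theorem}
\pf We may assume that $p>\sqrt x.$ We first show that the index $(p-1)/f$ is seldom large. Apply (\ref{moment}) to $D(\chi)=\sum_{\ell\leq y}\chi(\ell).$ Here $k=y^{o(1)}$ and $y^k=x^{2+o(1)}.$ So the number of $\chi$ with $|D(\chi)|>\pi(y)y^{-1/8}$ is at most:
$$2\big(ky^{5/4}/\pi(y)\big)^k=x^{1/2+o(1)}.$$
We discard the primes $p$ which are conductors of such characters. For the other $p,$ and for $t\mid p-1,$ at most $\pi(y)(1/t+y^{-1/8})$ primes $\ell\leq y$ are $t$-th powers modulo $p.$

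Fix $M\geq2.$ The number of remaining pairs with $(p-1)/f>M$ is at most:
$$\pi(y)\sum_{p\leq x}\ \sum_{t\mid p-1,\ t>M}\Big(\frac1t+y^{-1/8}\Big)\ll\pi(y)\Big(\frac{\pi(x)}M+\sqrt x+\frac{x\log x}{y^{1/8}}\Big).$$
For the terms $1/t$ we have used the Brun--Titchmarsh inequality when $t\leq\sqrt x.$ Everywhere else we have bounded the number of $p$ by $x/t.$ The result is $(O(1/M)+o(1))\pi(x)\pi(y).$

Now fix $m\leq M$ and a prime $p$ with $g=(p-1)/m$ an odd integer, and consider the $\ell$ with $f=g.$ For $n\in R$ we have $(2^n)^m\equiv1\pmod p,$ so $2^n\not\equiv2\pmod p$ as soon as $p>2^M.$ By Lemmas \ref{iwa} and \ref{half}, the integer $n$ of the statement lies in $R,$ and it is the least element of $R$ for which the map $j_n$ is nonzero. We apply Theorem \ref{general} with $N=\{n\},$ so that $\kappa<1.$ Since $\log p=y^{o(1)},$ we have $j_n(P)\neq0$ for all but $o(\pi(y))$ of these $\ell,$ uniformly in $p.$ For the others, Lemma \ref{jac} gives the stated isomorphism. We sum over $m\leq M$ and over $p,$ and then let $M$ tend to infinity. \fin

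\section{Remarks on a Fixed Prime $\ell$}

The proof of Theorem \ref{third} needs a number of primes $\ell$ that grows with $p.$ For a single $\ell,$ a short relation in the class group has to be supplied in some other way.

\begin{proposition}\label{cert}
Let $p\geq5$ and $\ell\neq p$ be primes. Then $p\in S(\ell)$ in each of the following cases:

\noindent 1) $p\equiv3\pmod4$ and $4\ell^k=a^2+pb^2$ for some integers $a,b$ and $k\geq1$ with $p\nmid b;$

\noindent 2) $p>\ell^{f/2}+1.$
\end{proposition}
\pf 1) The number $\alpha=(a+b\sqrt{-p})/2$ is an algebraic integer of norm $\ell^k,$ and $j_{(p-1)/2}(\alpha{\cal O})\neq0$ by Lemma \ref{quad}. Hence $j_{(p-1)/2}(P)\neq0$ for $P$ above $\ell,$ and Lemma \ref{jac} applies.

\noindent 2) All the conjugates of $j(P)-1$ are nonzero and have absolute value less than $p.$ So $p$ does not divide $j(P)-1,$ and Lemma \ref{jac} applies again. \fin

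By 2), the set $S(2)$ contains every Mersenne prime greater than $3.$ Conjecture H of Hardy and Littlewood (\cite{HL}) implies that every large integer is a square or the sum of a prime and a square.

\begin{corollary}
Assume that $4\ell^k$ is the sum of a prime and a square for infinitely many $k.$ Then $S(\ell)$ is infinite. In particular, Conjecture H implies that $S(\ell)$ is infinite for every $\ell.$
\end{corollary}
\pf If $4\ell^k=a^2+p,$ then $a$ is odd and $p\equiv3\pmod4.$ For fixed $p,$ the greatest prime factor of $a^2+p$ tends to infinity with $a$ (\cite{POL}). So each $p$ occurs for finitely many $k$ only, and infinitely many primes $p$ occur. We apply Proposition \ref{cert} with $b=1.$ \fin

Bachmann (\cite{BAC}), using a determinant method of Matsusaka, has recently proved that there are infinitely many non-Wieferich primes. His proof starts from an expression of the Fermat quotient as a short harmonic sum. We know no such expression for $j_{(p-1)/2}(P).$ The following weakening of the question of \cite{AN} remains open:

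\centerline{is there a prime $\ell$ for which $S(\ell)$ is infinite?}

\end{document}
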